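# A short proof of Wang's equivalence theorem for normal quantum subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Wang proved that a quantum subgroup $N$ of a compact quantum group is normal in the representation-theoretic sense if and only if its Hopf ideal is stable under one, or both, of the adjoint coactions. His proof passes through the quotient quantum group and a reconstruction theorem for the ideal. We give a direct proof that needs neither. Its main step is a three-line identity: when $N$ is normal, the two adjoint coactions are adjoint to each other under integration over $N$.

## 1. The theorem and its earlier proofs

Let $(N,\pi)$ be a quantum subgroup of a compact quantum group $G$. Let $A$ and $B$ be the canonical dense Hopf $*$-algebras of $G$ and $N$. We also write $\pi:A\to B$ for the restricted map, a surjective morphism of Hopf $*$-algebras, and we put $I=\ker\pi\subset A$.

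We use Sweedler's notation $\Delta(a)=a_1\otimes a_2$, with summation understood. The adjoint coactions are
$$
\mathrm{ad}_l(a)=a_2\otimes a_1S(a_3),\qquad \mathrm{ad}_r(a)=a_2\otimes S(a_1)a_3 .
$$

**Theorem 1** (Wang [W3, Theorem 2.7]). *The following are equivalent.*

- (a) *For every irreducible representation $u$ of $G$, the multiplicity of the trivial representation of $N$ in $\pi(u)$ is $0$ or $\dim u$.*
- (b) *Both $\mathrm{ad}_l(I)\subset I\otimes A$ and $\mathrm{ad}_r(I)\subset I\otimes A$.*
- (c) $\mathrm{ad}_l(I)\subset I\otimes A$.
- (d) $\mathrm{ad}_r(I)\subset I\otimes A$.

Condition (a) is normality in the sense of [W1]. Conditions (b), (c) and (d) are normality, left normality and right normality in the sense of Parshall and J. Wang [PW].

### Earlier work

The substantial implication is (a)⇒(b). Its proof in [W3], which refers to Schneider [Sc], has three stages.

1. Condition (a) is shown to be equivalent to the equality of the coset algebras $A_{G/N}$ and $A_{N\backslash G}$, and to their being Hopf subalgebras. This is [W3, Proposition 3.2], imported from [W2, Proposition 2.1].
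2. The ideal is reconstructed from the quotient: $I=A_{G/N}^+A=AA_{G/N}^+$, where $+$ denotes the kernel of the counit [W3, Lemma 3.3]. Wang gives two arguments. One applies Takeuchi's theorem on faithfully coflat quotients [T, Theorem 2]. The other uses projectivity of $B$-comodules to obtain a colinear section of $\pi$, followed by a series of convolution computations.
3. The adjoint coactions are computed on the products supplied by stage 2.

The converse is obtained by proving the equality of the coset algebras, as in [AD, Lemma 1.1.7], and using stage 1 again.

I know of no simpler proof in the literature. The papers [CDPR] and [Ch] quote the theorem from [W3]. The equivalence (c)⇔(d) alone also follows from [PW, Proposition 1.5.1], as explained in [Ch]. The related result [KSS, Theorem 4.6] compares (a) with a von Neumann algebraic notion of normality, and its proof uses stage 1.

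### What is new

The contribution is the proof in Section 2. The single identity (4) replaces all three stages above. The converse is read off from one matrix equation, without stage 1. The proof uses no coset algebras, quotient quantum group, comodule section or (co)flatness, and it quotes no result about normal subgroups.

The ideas behind it have precedents:

- Describing a quantum subgroup by the null space of its Haar state is familiar from the theory of idempotent states [FST].
- Central functionals are identified with ad-invariant ones in [CFK].
- For finite-dimensional semisimple Hopf algebras, normality is known to be equivalent to centrality of an integral; see [CW, Lemma 1.3].
- Inserting and cancelling an antipode, as we do in (4), is a classical device in the theory of integrals.

Section 3 treats the cosemisimple version of the theorem, which is mentioned in [W3], and recovers the reconstruction lemma. It is not needed for Theorem 1.

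## 2. Proof of Theorem 1

We use two foundational facts about compact quantum groups ([Wo1], [Wo2], [KS, Chapter 11]).

- The algebra $A$ is spanned by the entries of the irreducible representations $u=(u_{ij})\in M_d(A)$. They satisfy $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$ and $S(u)=u^{-1}$, where linear maps are applied to matrices entrywise. Irreducibility means that the only subspaces $V\subset\mathbb C^d$ with $uV\subset V\otimes A$ are $0$ and $\mathbb C^d$.
- The Haar state $h$ of $N$ is invariant, $h(x_1)x_2=h(x)1=x_1h(x_2)$. It is faithful on $B$: if $x\in B$ and $h(x^*x)=0$, then $x=0$.

Put $p=h\circ\pi$. Faithfulness, applied to $aa^*$ and $a^*a$, gives
$$
a\in I\iff p(aA)=0\iff p(Aa)=0. \tag{1}
$$
Invariance says that
$$
a_1p(a_2)\equiv p(a)1\equiv p(a_1)a_2 \pmod I. \tag{2}
$$

The scalar matrix $P=p(u)$ is a projection onto the $N$-fixed vectors of $u$. Indeed, $\pi(u)P=P$ by (2), and $\pi(u)\xi=\xi$ implies $P\xi=\xi$. So (a) says that $P\in\{0,1\}$ for every irreducible $u$.

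**(a)⇒(b).** By (a), we have $p(u)u=u\,p(u)$ for every irreducible $u$. The entries of these representations span $A$, so
$$
p(c_1)c_2=c_1p(c_2)\qquad(c\in A). \tag{3}
$$
Hence, for all $a,b\in A$,
$$
\begin{aligned}
p(a_2b)\,S(a_1)a_3
&=S(a_1)\,\big[\,p(a_2b_1)\,a_3b_2\,\big]\,S(b_3)\\
&=S(a_1)\,\big[\,a_2b_1\,p(a_3b_2)\,\big]\,S(b_3)\\
&=p(ab_2)\,b_1S(b_3).
\end{aligned} \tag{4}
$$
The outer equalities are the antipode axiom, and the middle one is (3) applied to a product.

Write $\mathrm{ad}_r(a)=\sum_i x^i\otimes y^i$ and $\mathrm{ad}_l(b)=\sum_j z^j\otimes w^j$, where each of the families $(y^i)$ and $(w^j)$ is linearly independent. Then (4) reads
$$
\sum_i p(x^ib)\,y^i=\sum_j p(az^j)\,w^j .
$$
If $a\in I$, the right side vanishes for every $b$, so every $x^i$ lies in $I$ by (1). If $b\in I$, the left side vanishes for every $a$, so every $z^j$ lies in $I$ by (1). This proves (b), and with it (c) and (d).

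**(d)⇒(a).** Let $u$ be irreducible and put $P=p(u)$. The map $F=(p\otimes\mathrm{id})\,\mathrm{ad}_r$ satisfies $F(1)=1$ and $F(u)=u^{-1}Pu$. By (d), it vanishes on $I$. Applying $F$ to the congruence $uP\equiv P$ from (2) gives
$$
u^{-1}PuP=P,\qquad\text{that is,}\qquad PuP=uP .
$$
So the range of $P$ is invariant under $u$, and $P\in\{0,1\}$.

**(c)⇒(a).** Take instead $F=(p\otimes\mathrm{id})\,\mathrm{ad}_l$, for which $F(u)=uPu^{-1}$. Applying it to $Pu\equiv P$ gives $PuP=Pu$. So the kernel of $P$ is invariant under $u$, and again $P\in\{0,1\}$. ∎

**Remark.** For an ordinary compact group, (4) is the change of variables
$$
\int_N a(g^{-1}ng)\,b(n)\,dn=\int_N a(n)\,b(gng^{-1})\,dn .
$$
Classically, conjugation is multiplicative on functions, so the null ideal of a conjugation-invariant measure is plainly invariant. For a quantum group the adjoint coactions need not be multiplicative. The change of variables formula nevertheless survives, and it is all the proof needs.

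## 3. The Hopf-algebraic version

Wang remarks that his theorem also holds for cosemisimple Hopf algebras, with (a) replaced by the equality of the coset algebras. Our method gives this too, and it needs no hypothesis on the ambient Hopf algebra. I claim no priority for the statements in this section.

Let $\pi:A\to B$ be a surjective morphism of Hopf algebras over any field $k$, with kernel $I$. Assume only that $B$ is cosemisimple. Then $B=k1\oplus C$ for a subcoalgebra $C$, and the functional $h$ with $h(1)=1$ and $h(C)=0$ is invariant on both sides. Put $p=h\pi$, so that (2) holds. The coset algebras are
$$
R=A_{G/N}=\{a: a_1\otimes\pi(a_2)=a\otimes1\},
$$
$$
L=A_{N\backslash G}=\{a:\pi(a_1)\otimes a_2=1\otimes a\}.
$$

We write $(f*g)(a)=f(a_1)g(a_2)$ for convolution, and regard functionals as maps into $k1$. By invariance of $h$, the maps $E_R=\mathrm{id}*p$ and $E_L=p*\mathrm{id}$ take values in $R$ and $L$ respectively. They fix these spaces pointwise, so they are projections onto them.

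Below, "by symmetry" means reversing both the products and the coproducts of $A$ and $B$. This preserves $S$ and $h$. It interchanges $L$ with $R$, and $\mathrm{ad}_l$ with $\mathrm{ad}_r$.

We need two standard properties of $h$, and include their proofs.

**Lemma 2.** *We have $hS=h$, and (1) holds.*

*Proof.* Put $g=hS$. Invariance applied to $S(x)$ gives $g=S*g$, hence $\mathrm{id}*g=g$. Applying $h$ yields $g(x)=h(x_1)g(x_2)=h(x)g(1)=h(x)$.

Next suppose that $x\in B$ and $h(xB)=0$. For every $y\in B$,
$$
h(x_1y)\,x_2=h(x_1y_1)\,x_2y_2S(y_3)=h(xy_1)\,S(y_2)=0 .
$$
So $\Delta(x)\in J\otimes B$, where $J=\{z\in B:h(zB)=0\}$. Therefore $x=h\big(x_1S(x_2)\big)x_3=0$. By symmetry, $h(Bx)=0$ also implies $x=0$. Since $\pi$ is onto, (1) follows. ∎

**Theorem 3.** *In this setting, the conditions $L=R$, (3), (b), (c) and (d) are equivalent.*

*Proof.* Equation (3) says that $E_L=E_R$, which implies $L=R$. Conversely, the composites $E_LE_R$ and $E_RE_L$ both equal $p*\mathrm{id}*p$. So $L=R$ gives $E_R=E_LE_R=E_RE_L=E_L$.

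The derivation of (b) from (1) and (3) in Section 2 applies verbatim.

Now assume (d). Applying $(p\otimes\mathrm{id})\,\mathrm{ad}_r=S*p*\mathrm{id}$ to (2) gives $S*p*\mathrm{id}*p=p$, that is,
$$
p*\mathrm{id}*p=\mathrm{id}*p .
$$
Composing this with $S$ on the left gives $p*S*p=S*p$. Composing it with $S$ on the right gives $p*S*p=p*S$, because $S$ reverses the coproduct and $pS=p$. Thus $p$ commutes with $S$ under convolution. It therefore commutes with $\mathrm{id}$, the convolution inverse of $S$, and this is (3). By symmetry, (c) also implies (3). ∎

The hypothesis on $B$ cannot simply be dropped. A Borel subgroup of $SL_2(\mathbb C)$ has $L=R=\mathbb C1$ but is not normal (cf. [Ch, Section 2]).

Finally, Wang uses his reconstruction lemma again in the applications in [W3]. Although we did not need it, it also has a short direct proof.

**Proposition 4.** *We have $I=L^+A=AR^+$. In particular, in the normal case, $I=A_{G/N}^+A=AA_{G/N}^+$.*

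*Proof.* For $x\in L$ we have $\pi(x)=\varepsilon(x)1$, so $L^+A\subset I$.

Conversely, let $a\in I$, and choose a finite-dimensional subspace $V\subset A$ with $\Delta(a)\in V\otimes A$. By (1), the functionals $x\mapsto p(xb)$, for $b\in A$, separate the points of $V/(V\cap I)$. They form a linear space, so they exhaust its dual. Hence some $b$ satisfies $p(xb)=\varepsilon(x)$ for all $x\in V$. Then
$$
a=p(a_1b)\,a_2=p(a_1b_1)\,a_2b_2S(b_3)=E_L(ab_1)\,S(b_2).
$$
This lies in $L^+A$, since $\varepsilon E_L=p$ vanishes on $aA\subset I$. The equality $I=AR^+$ follows by symmetry. ∎
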